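\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{{\bf B}}
\newcommand{\C}{{\bf C}}
\newcommand{\Rat}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Counting homotopy classes of rational proper mappings between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angelo and Lebl proved that, for $n\ge2$, the rational proper maps from $\B_n$ to $\B_N$ fall into finitely many homotopy classes. We show that with their definition, which asks for continuity on the open ball, there is exactly one class. We then count classes for the finer relation in which homotopies are $C^1$ up to the sphere. For $N$ up to about $\sqrt2\,n^{3/2}$ there are two classes when $N=n+(n-1)+\dots+(n-k+1)$ with $k\ge2$, and one class otherwise. In higher codimension the number of classes can exceed $2^{n^2/30}$. Finally, we show that Faran's cubic map is homotopic to the linear embedding in target dimension four, which answers a question of D'Angelo and Lebl.

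\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32H02, 55P10, 14P10, 46E22, 05C35.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set $\Rat(n,N)$ of rational proper maps from the unit ball $\B_n\subset\C^n$ to $\B_N$. Two such maps are {\it spherically equivalent} if they differ by automorphisms of the two balls. D'Angelo and Lebl [DL] introduced the coarser relation of homotopy through rational maps. Their main theorem says that the number of homotopy classes is finite when $n\ge2$. It gives no information on that number, and our aim is to supply some.

The answer depends on what is required of a homotopy at the sphere. In [DL] nothing is required. Theorem 3.1 shows that there is then {\bf exactly one} class, for all $n\le N$. The proof is a short rescaling argument. It also shows that some statements in [DL] need a boundary hypothesis; see Remark 3.1.

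We therefore let $h_r(n,N)$ be the number of classes under homotopies that are $C^r$ on the closed ball. These numbers are still finite for $n\ge2$. Theorem 3.2 gives $h_0(n,N)=1$ for $N<n(n+1)/2$. The picture proposed in [DL] becomes correct when $r\ge1$, and most of our work concerns this case. Put
$$ N_k=kn-\binom k2=n+(n-1)+\dots+(n-k+1). $$
Suppose that $n\ge2$, that $m(m+1)\le2n$, and that $n\le N<N_{m+1}$. Theorem 4.1 states that, for $1\le r\le\infty$,
$$ h_r(n,N)=\begin{cases}2&\text{if } N\in\{N_2,\dots,N_m\},\\ 1&\text{otherwise.}\end{cases} $$
The second class, when present, is the spherical equivalence class of a generalized Whitney map.

This simple pattern does not persist. Theorem 5.1 provides, for each large even $n$, an explicit $N<n^3/6$ such that
$$ h_r(n,N)\ge 2^{n^2/30}\qquad(1\le r\le\infty). $$
Thus no polynomial in the dimensions bounds the number of classes. The maps responsible are cubic monomial maps attached to triangle-free graphs.

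The graph with a single edge gives Faran's map $(z^3,\sqrt3zw,w^3)$. D'Angelo and Lebl asked whether this map is homotopic to the linear embedding in target dimension $4$, and they expected a negative answer [DL, Example 3.1]. Theorem 6.1 exhibits such a homotopy through polynomial maps of degree at most three.

We next describe the closest earlier work. D'Angelo, Huo and Xiao [DHX] proved that there is one class when $n=1$ and $N\ge2$. For $n\ge2$, the only counts we know of are those that can be read off from a list of all spherical equivalence classes. Such lists exist for $(n,N)=(2,3)$ by [Fa], for $N\le2n-1$ by [H1] and [HJ], and for $n\ge4$ and $N\le3n-3$ by [Ham], [HJX] and [AHJY]. Theorem 4.1 needs no such list. Its range contains that of the Huang--Ji--Yin gap conjecture, recently proved by Wang, Yue and Zhou [WYZ]. Their theorem restricts embedding dimensions rather than homotopy classes, and we do not use it. We rely instead on Huang's semi-linearity theorem [H2]. Other borrowed ideas are credited where they occur.

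We do not determine $h_0$ in general, and we do not decide whether $h_r(n,N)$ is unbounded for a fixed $n$.

\section{definitions and basic properties}

We use four known facts about a map $f=p/q\in\Rat(n,N)$, written in lowest terms with $q(0)=1$.
\begin{itemize}
\item The denominator has no zeros on the closed ball [CS].
\item For $n\ge2$, the degree is at most $N(N-1)/(2(2n-3))$ [DL1].
\item The coefficients of $p$ and $q$ are bounded in terms of $n$ and the degree [DL, Proposition 3.1].
\item A holomorphic map to $\C^N$ with the same norm as $f$ differs from $f$ by a unitary map [D].
\end{itemize}
We also need the rational case of [H2, Theorem 1.1].

\begin{theorem}[Huang]
Suppose $1\le m\le n-1$ and $N<N_{m+1}$, that is, $N-n<m(2n-m-1)/2$. Let $f\in\Rat(n,N)$. Each point of $\B_n$ lies on an affine subspace of dimension $n-m+1$ on which $f$ is linear fractional.
\end{theorem}

The first of the following definitions is that of [DL].

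\begin{definition}
Two maps in $\Rat(n,N)$ are {\it homotopic} if they are the ends of a family $H_t\in\Rat(n,N)$ for which $H_t(z)$ is continuous on $\B_n\times[0,1]$.
\end{definition}

\begin{definition}
Let $0\le r\le\infty$. The maps are {\it $C^r$-homotopic} if the family can be chosen so that its derivatives in $z$ of order at most $r$ are continuous on $\overline{\B_n}\times[0,1]$. The number of $C^r$-homotopy classes is $h_r(n,N)$. We write $f\simeq g$ for $C^\infty$-homotopy.
\end{definition}

Automorphism groups of balls are connected, so spherically equivalent maps are $C^\infty$-homotopic. The semialgebraic method of [DL] applies to each of these relations.

\begin{proposition}
For $n\ge2$ and every $r$, the number $h_r(n,N)$ is finite.
\end{proposition}

\begin{proof}
Let $\Sigma_d$ be the set of pairs $(p,q)$ of degree at most $d$ such that $||p(0)||<1=q(0)$, $q$ has no zeros on $\overline{\B_n}$, and $||p||=|q|$ on the sphere. This set is semialgebraic by the Tarski--Seidenberg theorem. Hence it has finitely many components, each relatively open and path connected. A path in $\Sigma_d$ is a $C^\infty$-homotopy. For large $d$, every map in $\Rat(n,N)$ is represented in $\Sigma_d$.
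\end{proof}

\begin{lemma}
Let $(p_\nu,q_\nu)$ and $(p,q)$ lie in $\Sigma_d$. If $q_\nu\to q$ and $||p_\nu||^2\to||p||^2$ coefficientwise, then $p_\nu/q_\nu\simeq p/q$ for large $\nu$.
\end{lemma}

\begin{proof}
Each subsequence has a further subsequence along which $p_\nu$ tends to $Up$ for some unitary $U$. The pair $(Up,q)$ lies in the component of $(p,q)$, which is open.
\end{proof}

Our main tool is the kernel
$$ Q_f(z,w)=\frac{1-\langle f(z),f(w)\rangle}{1-\langle z,w\rangle}. \eqno(1) $$
It is a Hermitian polynomial divided by $q(z)\overline{q(w)}$, so it has a finite rank and a signature. By the Hopf lemma, $Q_f(z,z)>0$ on the closed ball. If $g=\tau\circ f\circ\phi$ for automorphisms $\tau$ and $\phi$, then
$$ Q_g(z,w)=c(z)\overline{c(w)}\,Q_f(\phi(z),\phi(w)), \eqno(2) $$
where $c$ is holomorphic and has no zeros on the closed ball. Rank and signature are thus spherical invariants. If $f(0)=0$, then $Q_f(z,0)=1$. If in addition the rank is one, then $Q_f=1$ and $||f||^2=||z||^2$. Hence every map with $Q_f$ of rank one is spherically equivalent to the linear embedding $z\mapsto(z,0)$.

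The next result is related to the theorem of D'Angelo and Xiao [DX] that only such maps have a noncompact symmetry group.

\begin{proposition}
Each spherical equivalence class is closed in $\Rat(n,N)$ for the topology of $C^1(\overline{\B_n})$.
\end{proposition}

\begin{proof}
Let $f_\nu=\tau_\nu\circ f\circ\phi_\nu$ tend to $g\in\Rat(n,N)$. Suppose a subsequence of $\phi_\nu$ converges to an automorphism. Since $f_\nu(0)\to g(0)\in\B_N$, a further subsequence of $\tau_\nu$ does too, and $g$ is equivalent to $f$.

Otherwise we may assume that $\phi_\nu(0)\to\eta$ and $\phi_\nu^{-1}(0)\to\zeta$, with $\eta$ and $\zeta$ on the sphere. Then $\phi_\nu^{-1}(a)\to\zeta$ for every $a\in\B_n$. Put
$$ \Theta_f(z,w)=\frac{|Q_f(z,w)|^2}{Q_f(z,z)Q_f(w,w)}. $$
By (2), $\Theta_f(a,\phi_\nu(0))=\Theta_{f_\nu}(\phi_\nu^{-1}(a),0)$. The quotient $(1-||f_\nu(z)||^2)/(1-||z||)$ is an average of radial derivatives of $||f_\nu||^2$. Hence $Q_{f_\nu}(z,z)\to Q_g(z,z)$ uniformly on the closed ball. In the limit,
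$$ \Theta_f(a,\eta)=\Theta_g(\zeta,0)>0\qquad\text{for all }a\in\B_n. $$
Thus $Q_f(a,a)$ is a constant times $|Q_f(a,\eta)|^2$, and $Q_f$ has rank one. So has each $Q_{f_\nu}$, and so has the limit $Q_g$. Both $f$ and $g$ are therefore equivalent to the linear embedding.
\end{proof}

\begin{corollary}
Let $r\ge1$. A spherical equivalence class that is open in $\Rat(n,N)$ for locally uniform convergence on $\B_n$ is a whole $C^r$-homotopy class. Also $h_r(2,3)=4$.
\end{corollary}

\begin{proof}
The set of times at which a $C^r$-homotopy lies in such a class is open and closed. By [Fa], the set $\Rat(2,3)$ consists of four spherical equivalence classes, and each is closed.
\end{proof}

\section{homotopy without boundary derivatives}

\begin{example}
For $0\le t\le1$, the maps $z(z-t)/(1-tz)$ are proper self-maps of the disk. They form a continuous family on the open disk, joining $z^2$ to $-z$.
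\end{example}

Every rational proper map can be deformed in this way. We use the weighted expansion of [H1] and the scaling method. Rescaling by automorphisms is applied to maps between balls, for another purpose, in [GWZ].

\begin{theorem}
For $1\le n\le N$, any two maps in $\Rat(n,N)$ are homotopic in the sense of Definition 2.1.
\end{theorem}

\begin{proof}
Fix $f\in\Rat(n,N)$ and a point $\zeta$ of the sphere. By Cayley transforms, replace both balls with Siegel domains $\{\im w>||z||^2\}$, so that $\zeta$ and $f(\zeta)$ become the origins. The map becomes $(\varphi,\psi)$, holomorphic near $0$, and
$$ \im\psi-||\varphi||^2=a\,(\im w-||z||^2), $$
where $a$ is real-analytic and $\lambda=a(0)>0$. Give $z$ weight one and $w$ weight two, and let subscripts denote weights. Comparing terms of weights one and two gives $\psi_1=0$, $\psi_2=\lambda w$, and $||\varphi_1(z)||^2=\lambda||z||^2$. For $0<t\le1$ put
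$$ H_t(z,w)=\big(t^{-1}\varphi(tz,t^2w),\ t^{-2}\psi(tz,t^2w)\big). \eqno(3) $$
Each $H_t$ is spherically equivalent to $f$. As $t\to0$, these maps converge uniformly on bounded sets to $H_0=(\varphi_1(z),\lambda w)$. This map is proper and spherically equivalent to the linear embedding.
\end{proof}

\begin{theorem}
Let $f\in\Rat(n,N)$. Suppose some point $\zeta$ of the sphere is the only preimage of $f(\zeta)$ in the closed ball. Then $f$ is $C^0$-homotopic to the linear embedding. In particular, $h_0(n,N)=1$ for $n\le N<n(n+1)/2$.
\end{theorem}

\begin{proof}
The closed ball is the one-point compactification of the closed Siegel domain. We need only check that (3) is continuous at infinity when $t=0$. On the closed domain $||z||^2\le|w|$, and so $\psi=\lambda w+O(|w|^{3/2})$. By hypothesis $\psi$ vanishes only at the origin. By compactness, $|\psi|\ge\min(\lambda|w|/2,c)$ for some $c>0$. The last component of $H_t$ thus has modulus at least $\min(\lambda|w|/2,c/t^2)$. This bound tends to infinity as $|w|\to\infty$ and $t\to0$, as required.

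If $N<n(n+1)/2=N_n$, then $f$ is linear fractional on some affine disk, by Theorem 2.1. After composing with automorphisms, $f(z_1,0,\dots,0)=(z_1,0,\dots,0)$. By (1), $\langle z,w\rangle=1$ implies $\langle f(z),f(w)\rangle=1$. Taking $w=(1/\overline{z_1},0,\dots,0)$ shows that the first component of $f$ is $z_1$. Hence $\zeta=(1,0,\dots,0)$ satisfies the hypothesis.
\end{proof}

\begin{remark}
In (3) the spherical equivalence class can jump at $t=0$. With Definition 2.1, therefore, Theorem 3.2 and Corollaries 3.1 and 3.2 of [DL] fail, as does the uniqueness in Proposition 2.1 there. The proof of that theorem composes a map on both sides with limits of automorphisms. Such a composition can produce $(p,q)=(0,0)$, which represents no map.

Continuity on the closed ball is not enough to repair the theorem, since our Theorem 3.2 applies to the Whitney map $(z,zw,w^2)$. Proposition 2.2 shows that the theorem, and hence its corollaries, hold for $C^1$-homotopies.
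\end{remark}

\section{homotopy classes in low codimension}

Throughout this section we assume
$$ n\ge2,\qquad m(m+1)\le2n,\qquad n\le N<N_{m+1}. \eqno(4) $$
These conditions imply $1\le m\le n-1$ and $2m-1\le n$. The {\it generalized Whitney map} $W_k$ is the monomial map with
$$ ||W_k(z)||^2=||z||^2\sum_{j<k}|z_j|^2+\sum_{j\ge k}|z_j|^2. $$
It has $N_k$ components, and we append zeros when $N>N_k$. Its kernel (1) is $1+\sum_{j<k}z_j\overline{w_j}$. The map $W_1$ is the linear embedding.

We first show that $Q_f$ is a positive kernel of small rank. Signature counts like the one below occur in [GH] and [WYZ] for the Euclidean norm. We combine such a count with Theorem 2.1. The result also implies the gap theorem of [WYZ] for rational maps.

\begin{proposition}
Assume (4), and let $f\in\Rat(n,N)$. Then $Q_f$ is positive semidefinite. Its rank $K$ satisfies $K\le m$ and $N_K\le N$. If $N_K=N$, then $f$ is spherically equivalent to $W_K$.
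\end{proposition}

\begin{proof}
On $V=\C^{n+1}$ and on $\C^{N+1}$ put $[Z,W]=-Z_0\overline{W_0}+\sum_{j\ge1}Z_j\overline{W_j}$. Let $F$ be the homogenization of $(q,p)$, of degree $d$ and without common factors. Then
$$ [F(Z),F(W)]=[Z,W]\,\big(u(Z),u(W)\big). \eqno(5) $$
Here $u$ is homogeneous of degree $d-1$, and its values span a $K$-dimensional space $E$. The form $(\ ,\ )$ on $E$ is nondegenerate, and its signature $(a,b)$ is that of $Q_f$.

Let $L\subset V\otimes E$ be the span of the vectors $Z\otimes u(Z)$, and let $s$ be its codimension. The product form on $V\otimes E$ has signature $(na+b,nb+a)$. By (5), its restriction to $L$ has at most $N$ positive eigenvalues and at most one negative eigenvalue. Thus
$$ N\ge na+b-s,\qquad 1\ge nb+a-s. \eqno(6) $$

{\it A first bound on $s$.} The dimension of $L$ is that of the span of the polynomials $Z_ju_i$. Choose the components $u_i$ to have distinct leading monomials $M_i$. Then $\dim L$ is at least the number of distinct products $Z_jM_i$. Suppose such a product $G$ is divisible by exactly $c(G)$ of the $M_i$. Two of the $M_i$ have at most one common multiple of degree $d$. Hence
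$$ s\le\sum_G\big(c(G)-1\big)\le\sum_G\binom{c(G)}2\le\binom K2. \eqno(7) $$

{\it A second bound on $s$.} Let $Z=(1,z)$ with $z\in\B_n$. By Theorem 2.1, $Z$ lies in a subspace $\Lambda\subset V$ of codimension $m-1$ on which $F=hA$. Here $A$ is linear and injective, and $h$ is a polynomial with $h(Z)\ne0$. Let $\Lambda',h',A'$ be such data for a second point $W=(1,w)$.

The pairing $[\ ,\ ]$ on $\Lambda\times\Lambda'$ has rank at least $n+3-2m\ge2$, so it is an irreducible polynomial. By (5) it divides $[A\,\cdot\,,A'\,\cdot\,]$, and the quotient is constant. It follows that
$$ \big(u(Z'),u(W)\big)=\frac{h(Z')}{h(Z)}\big(u(Z),u(W)\big)\qquad(Z'\in\Lambda). $$
Since the vectors $u(W)$ span $E$, we get $u(Z')=h(Z')u(Z)/h(Z)$. Therefore $L\supset\Lambda\otimes u(Z)$.

Suppose $K\ge m-1$. Choose $K-m+1$ points of the ball at which the values of $u$ are independent, and let $E'$ be the span of these values. The codimension of $L\cap(V\otimes E')$ in $V\otimes E'$ is at most $(m-1)(K-m+1)$. The image of $L$ in $V\otimes(E/E')$ has codimension at most $\binom{m-1}2$, by the proof of (7). Adding gives
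$$ s\le(m-1)K-\binom m2. \eqno(8) $$

{\it Positivity.} If $K\ge m+3$, then the sum of the inequalities (6), together with (8) and (4), gives
\begin{align*}
N+1-N_{m+1}&\ge(m+3)(n+3-2m)+m(m-1)-N_{m+1}\\
&=2n-m^2-4m+9+\binom{m+1}2\ \ge\ \frac{m^2-5m+18}2\ >\ 0.
\end{align*}
This contradicts (4), so $K\le m+2$.

If $b\ge1$, then (6) gives $s\ge n+K-2$. For $K=m+2$, inequality (8) then yields $n\le\binom{m+1}2-2$. For $K\le m+1$, inequality (7) yields $n\le\binom m2+1$. Both conclusions contradict (4). Hence $b=0$ and $N\ge nK-s$.

If $K\ge m+1$, then (8) gives $N\ge(m+1)(n-m+1)+\binom m2=N_{m+1}+1$, which is false. Thus $K\le m$, and (7) gives $N\ge N_K$.

{\it Equality.} Suppose $N=N_K$. Section 2 covers $K=1$, so let $K\ge2$. Equality holds throughout (7). Thus every two of the $M_i$ have a common multiple of degree $d$, and no three do. Write $M_1=MZ_\alpha$ and $M_2=MZ_\beta$. A monomial of degree $d-1$ that has a common multiple of degree $d$ with each of these is either divisible by $M$ or a divisor of $MZ_\alpha Z_\beta$. Hence each $M_i$ is $M$ times a variable.

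Equality in (7) also says that the $Z_jM_i$ are all the leading monomials of the ideal $(u_1,\dots,u_K)$ in degree $d$. Every $S$-polynomial has degree $d$, so the $u_i$ form a Gr\"obner basis by Buchberger's criterion. The ideals $(u_i)$ and $(M_i)$ thus have the same Hilbert polynomial. Consequently the greatest common divisor of the $u_i$ has degree $\deg M=d-2$.

This divisor divides each polynomial $[F(\,\cdot\,),F(W)]$. The span of the values of $F$ contains a negative vector and so is nondegenerate. These polynomials therefore span the components of $F$. As $F$ has no common factor, $d=2$.

Now $(u(Z),u(Z))$ is a semidefinite Hermitian form on $V$, positive on the closed ball. Its quotient by $-[Z,Z]$ has a minimum inside the ball. Move the minimum to the origin and diagonalize by $U(n)$. After scaling, the form is $|Z_0|^2+\sum_{j<K}a_j|Z_j|^2$ with $a_j>0$. At $Z=(1,z)$,
$$ [F,F]=-1+\sum_{j<K}(1-a_j)|z_j|^2+\sum_{j\ge K}|z_j|^2+||z||^2\sum_{j<K}a_j|z_j|^2. $$
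The rank is $N_K+1$ plus the number of $a_j$ different from $1$. It is at most $N+1$, so every $a_j$ equals $1$. Hence $F$ differs from the homogenization of $W_K$ by an element of $U(N,1)$.
\end{proof}

We next deform the range of $Q_f$. This range is the de Branges--Rovnyak space of $f$; see [BBF] for such spaces and their relation to Gleason's problem.

Let $U$ be a finite-dimensional space of rational functions with a common denominator that has no zeros on $\overline{\B_n}$. Put $U^+=\C+z_1U+\dots+z_nU$, and assume $1\in U\subset U^+$. Let $\rho(U)=\dim U^+-\dim U$. A {\it Gleason tuple} consists of linear operators $T_j$ on $U$ with
$$ g=g(0)+\sum_j z_jT_jg\qquad(g\in U). \eqno(9) $$
It acts on Hermitian forms $Y$ by $(\mathcal TY)(g)=\sum Y(T_jg)$. We call the tuple {\it stable} if $\mathcal T$ has spectral radius less than one.

For a positive definite form $Y$ on $U$, let $Q_Y$ be its reproducing kernel, and put
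$$ (\Psi Y)(g)=|g(0)|^2+\min\Big\{\sum Y(g_j):\ g_j\in U,\ g-g(0)=\sum z_jg_j\Big\}. $$
This formula defines the squared norm on $U^+$ whose reproducing kernel is $1+\langle z,w\rangle Q_Y$. We regard $\Psi Y$ as a form on $U$. The operation $\Psi$ is monotone and continuous.

Let $\iota:U\to U^+$ be the inclusion. The kernel $P_Y=1+\langle z,w\rangle Q_Y-Q_Y$ represents the operator $I-\iota\iota^*$. Comparison with $I-\iota^*\iota$ shows that $P_Y$ is positive semidefinite exactly when $Y\ge\Psi Y$. In that case
$$ \operatorname{rank}P_Y=\rho(U)+\operatorname{rank}(Y-\Psi Y). \eqno(10) $$
Moreover $P_Y(z,z)\ge0$ gives
$$ (1-||z||^2)\,|g(z)|^2\le Y(g)\qquad(g\in U,\ z\in\B_n). \eqno(11) $$

Call $Y$ {\it admissible} if $Y(1)=1$ and $P_Y$ is positive semidefinite of rank at most $N$. Then $P_Y=\langle f_Y(z),f_Y(w)\rangle$ for a map $f_Y\in\Rat(n,N)$, unique up to a unitary. Its components lie in $U^+$, it fixes the origin, and its kernel (1) is $Q_Y$. Conversely, every $f$ with $f(0)=0$ and $Q_f$ positive semidefinite arises in this way, with $U$ the span of the functions $Q_f(\,\cdot\,,w)$.

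The next lemma adapts the usual treatment of the Riccati equation in control theory.

\begin{lemma}
\begin{enumerate}
\item[(a)] If $Y\ge\Psi Y$, then the Gleason tuple attaining the minimum in $\Psi Y$ is stable.
\item[(b)] Suppose $U$ has a stable tuple, and put $Y_*(g)=|g(0)|^2$. For each form $\Delta\ge0$, the equation $Y=\Psi Y+\Delta$ has a unique positive definite solution. The solution is continuous in $\Delta$ and is at most $\sum_{i\ge0}\mathcal T^i(Y_*+\Delta)$.
\item[(c)] If $Y$ and $Y'$ are admissible forms on $U$, then $f_Y\simeq f_{Y'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any Gleason tuple, iterating (9) shows that $\sum_{i<l}\mathcal T^iY_*$ vanishes at $g$ only if $g$ vanishes to order $l$ at $0$. This form is thus positive definite for large $l$.

In (a) we have $Y\ge Y_*+\mathcal TY$, and so $Y\ge\sum_{i<l}\mathcal T^iY_*+\mathcal T^lY$. Hence $\mathcal T^lY\le\theta Y$ for some $l$ and some $\theta<1$. Since $\mathcal T$ preserves order, stability follows.

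In (b), let $Y_1$ be the stated upper bound. It is positive definite, and $Y_1\ge\Psi Y_1+\Delta$. The forms $Y_{i+1}=\Psi Y_i+\Delta$ therefore decrease. They satisfy (11), so they converge to a positive definite solution. Given two solutions $Y$ and $Y'$, use the minimizing tuple of $Y$. Then $Y'-Y\le\mathcal T(Y'-Y)$. Iterating and using (a) gives $Y'\le Y$, and symmetry gives equality. Continuity follows from uniqueness, the upper bound, and (11).

In (c), put $\Delta=Y-\Psi Y$. Note that $\Delta(1)=0$, because $(\Psi Y)(1)=1$ for every $Y$. By (10), the solutions for $t\Delta$ with $0\le t\le1$ are admissible. By Lemma 2.1, the class of the associated map is constant in $t$. The solution at $t=0$ depends only on $U$.
\end{proof}

Fix a $C^\infty$-homotopy class $\mathcal C$, and let $k$ be the least rank of $Q_f$ for $f\in\mathcal C$. A {\it model} is a $k$-dimensional space $U$ that has an admissible form $Y$ with $f_Y\in\mathcal C$. By Proposition 4.1, models exist and $k\le m$.

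We write $U_\nu\to U$ if there are bases with common denominators whose numerators and denominators have bounded degree and converge to those of a basis of $U$. The limit denominator is required to have no zeros on the closed ball.

\begin{lemma}
\begin{enumerate}
\item[(a)] A limit of models is a model.
\item[(b)] Let $U_\nu\to U$, where $U$ is a model and $1\in U_\nu$. Suppose the $U_\nu$ have Gleason tuples converging to a stable tuple of $U$, and $\rho(U_\nu)\le N$. Then $U_\nu$ is a model for large $\nu$.
\item[(c)] Let $U$ be a model, and let $\alpha_t$ be a path of invertible affine maps starting at the identity. If the denominator of $U$ has no zeros on any $\alpha_t(\overline{\B_n})$, then each $U\circ\alpha_t$ is a model.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernels of the admissible forms satisfy $1\le Q_\nu(z,z)\le(1-||z||^2)^{-1}$. A subsequence therefore converges to a kernel $Q$ with range in the limit space $U$ and with $Q(z,z)\ge1$. Then $Q=Q_f$ for a proper map $f$ fixing the origin, and $f\in\mathcal C$ by Lemma 2.1. By the minimality of $k$, the range of $Q$ is all of $U$.

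(b) For large $\nu$ the tuples are stable. Let $Y_\nu$ solve $Y=\Psi Y$ on $U_\nu$. These forms are admissible by (10). They are bounded above by Lemma 4.1(b) and below by (11). Each subsequential limit $Y$ is thus an admissible form on $U$, and $f_Y\in\mathcal C$ by Lemma 4.1(c). Now apply Lemma 2.1.

(c) The set of $t$ that give models is closed by (a). To see that it is open, take a model $U$ with a stable tuple, and write $T(z)=\sum z_jT_j$. Let $\alpha(z)=c+Mz$ be near the identity, and put $R=(I-T(c))^{-1}$. Applying (9) to $Rg$ gives
$$ g(c+y)=g(c)+\big(T(y)Rg\big)(c+y). $$
Thus $T(Mz)R$ defines a Gleason tuple of $U\circ\alpha$ close to $T$. The space $U^+$ is spanned by the products of $U$ with affine functions, so $\rho(U\circ\alpha)=\rho(U)\le N$. Hence (b) applies.
\end{proof}

The following proof alternates between polarizing monomials and taking initial terms. This idea comes from the connectedness of Hilbert schemes [Har], [P].

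\begin{lemma}
The class $\mathcal C$ contains $W_k$.
\end{lemma}

\begin{proof}
If $U$ is a model, so is $U(tz)$ for $0<t\le1$. So is its limit as $t\to0$, which is spanned by the lowest homogeneous parts of the elements of $U$. Thus there are graded models $U=\C\oplus U_1\oplus U_2\oplus\cdots$. Choose one with $\dim U_1$ maximal. We claim that $U_2=0$.

Suppose not. After a linear change of variables, some element of $U_2$ involves $z_1^2$. Substitute $t^{-c_j}z_j$ for $z_j$, with $c_1\gg\dots\gg c_n$, and let $t\to0$. We obtain a model, again called $U$, that has the same $\dim U_1$, is spanned by monomials, and contains $z_1^2$. Since $U\subset U^+$, each nonconstant monomial in $U$ is a variable times another monomial in $U$. Hence at most $k-1<n$ variables occur, and we may assume that $z_n$ does not.

For a monomial $M$ free of $z_n$, define $M'$ by replacing its factor $z_1^a$, when $a\ge1$, with $z_1z_n^{a-1}$. Let $U'$ be spanned by the $M'$ with $M\in U$. In the notation of (7), with $c(G)$ the number of ways to write $G$ as a variable times a monomial of $U$,
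$$ \dim U^+=1+nk-\sum_G\big(c(G)-1\big). $$
If $c(G)\ge2$, then $G$ is free of $z_n$, and $G'/M'$ is a variable whenever $G/M$ is. The map $G\mapsto G'$ is injective. Therefore $\rho(U')\le\rho(U)\le N$.

Let $U^t$ arise from $U'$ by substituting $z_1+tz_n$ for $z_n$. Then $U^t\to U$ as $t\to0$, and $\rho(U^t)=\rho(U')$ for $t\ne0$. Each nonconstant basis element of $U^t$ is a basis element of lower degree times a variable or times $z_1+tz_n$. This gives Gleason tuples that are continuous in $t$. They lower degrees, so they are stable. By Lemma 4.2(b), $U^t$ is a model for small $t\ne0$. By Lemma 4.2(c), so is $U'$.

The space $U'$ contains $1$, $U_1$, and $z_1z_n$. Substitute $z_1+1$ for $z_1$ and pass to lowest homogeneous parts. The result is a graded model whose linear part contains $U_1$ and $z_n$. This contradicts maximality and proves the claim.

Since $U\subset U^+$, the higher pieces vanish too. After a linear change of variables, $U$ is spanned by $1,z_1,\dots,z_{k-1}$. The form making this basis orthonormal is admissible because $N_k\le N$, and its map is $W_k$. Lemma 4.1(c) completes the proof.
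\end{proof}

\begin{theorem}
Assume (4), and let $1\le r\le\infty$. If $N=N_k$ with $2\le k\le m$, then $h_r(n,N)=2$. One class consists of the maps spherically equivalent to $W_k$, and every other map is $C^\infty$-homotopic to the linear embedding. For all other $N$ in this range, $h_r(n,N)=1$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ and $k$ be as above, and suppose $k\ge2$ and $N>N_k$. For $0\le t\le1$, the polynomial
$$ ||z||^2\Big(\sum_{j<k-1}|z_j|^2+t|z_{k-1}|^2\Big)+(1-t)|z_{k-1}|^2+\sum_{j\ge k}|z_j|^2 $$
is the squared norm of a proper monomial map with $N_k+1$ components. Thus $W_k\simeq W_{k-1}$, contrary to the minimality of $k$. Each class therefore contains either $W_1$ or a map $W_k$ with $N_k=N$.

Suppose $N=N_k$ with $2\le k\le m$. The numbers $N_1,\dots,N_m$ increase strictly. By Proposition 4.1, the spherical equivalence class of $W_k$ is the set of $f$ for which $Q_f$ has rank at least $k$. This set is open and does not contain $W_1$. By Corollary 2.1 it is a $C^r$-homotopy class.
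\end{proof}

\section{isolated maps from triangle-free graphs}

We now construct many maps whose spherical equivalence classes are open. The use of infinitesimal deformations and their higher obstructions to prove local rigidity is due to Della Sala, Lamel and Reiter [DLR]; see also [R]. Our maps have nontrivial infinitesimal deformations, but we will see that these are obstructed at second order.

Let $G$ be a graph on $\{1,\dots,n\}$. Write $i\sim j$ for adjacency and $\Gamma(i)$ for the set of neighbors of $i$. A {\it wedge} $(j,l,k)$ consists of a vertex $l$ and an unordered pair of distinct neighbors $j,k$, called its {\it ends}. An {\it induced path} $s,j,l,t$ consists of four vertices whose only edges are $sj$, $jl$ and $lt$. We assume three properties.
\begin{enumerate}
\item[(G1)] There are no triangles.
\item[(G2)] Every set of at most three pairwise nonadjacent vertices has a common neighbor.
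\item[(G3)] There are weights $\omega\ge0$ on the wedges such that, for each induced path $s,j,l,t$, the following number is negative:
\end{enumerate}
$$ 4\sum_{v\in\Gamma(s)\cap\Gamma(t)}\omega(s,v,t)-\sum_{\substack{v\in\Gamma(l)\setminus\Gamma(s)\\ v\ne t}}\omega(j,l,v)-\sum_{\substack{v\in\Gamma(j)\setminus\Gamma(t)\\ v\ne s}}\omega(l,j,v). \eqno(12) $$

Put $x_j=|z_j|^2$ and $\sigma=\sum x_j$. Let $e$ be the sum of $x_ix_j$ over the edges, and define
$$ P=\sigma^3+3(1-\sigma)e. $$
Then $P=1$ on the sphere. Its quadratic part is $3e$. The coefficient of $x_i^3$ is $1$. That of $x_i^2x_j$ is $0$ if $i\sim j$ and $3$ otherwise. That of a squarefree $x_ix_jx_k$ is $6$, $3$ or $0$, according as the indices span $0$, $1$ or $2$ edges.

Let $S$ be the set of monomials of $P$; we identify monomials with their exponents. A cubic $x_ix_jx_k$, with repetitions allowed, is missing from $S$ exactly when one of its three indices is adjacent to the other two. Since the coefficients $P_\alpha$ are positive, we obtain a proper map $f=f_G=(\sqrt{P_\alpha}\,z^\alpha)_{\alpha\in S}$. Counting monomials gives its target dimension:
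$$ N=\binom{n+2}3-\frac12\sum_i|\Gamma(i)|^2. \eqno(13) $$

For a monomial $u$, let $S_u$ be the set of monomials $y$ with $uy\in S$. Write $\partial_i=\partial/\partial x_i$.

\begin{lemma}
Let $u,u'$ be coprime monomials with $\deg u\ge\deg u'$. Let $D(x)\ne0$ be a polynomial divisible by $\sigma-1$ and supported in $S_u\cup S_{u'}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $u\in S$, $u'=1$, and $D$ is a scalar multiple of $P-1$.
\item[(ii)] $u=x_i$, $u'=1$, and $D$ is a scalar multiple of $\partial_iP-\sum x_l\partial_lP$.
\item[(iii)] $u=x_i$, $u'=x_j$, $i\sim j$, and $D$ is a scalar multiple of $\partial_jP-\partial_iP$.
\item[(iv)] $u=x_i$, $u'=x_j$, $i\not\sim j$, and $D=(\sigma-1)\sum_{k\in A\cup B}b_kx_k$. Here $A=\Gamma(i)\setminus\Gamma(j)$, $B=\Gamma(j)\setminus\Gamma(i)$, and $b_k=-b_l$ whenever $k\in A$ and $l\in B$ are adjacent.
\item[(v)] $\{u,u'\}=\{x_jx_l,x_sx_t\}$ for an induced path $s,j,l,t$, and $D$ is a scalar multiple of $\sigma-1$.
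\end{enumerate}
In particular, the monomials of $S$ are linearly independent on the hyperplane $\sigma=1$.
\end{lemma}

\begin{proof}
No set $S_y$ contains all the variables. For $y=x_i$, and for $y=x_ix_j$ with $i\sim j$, it omits $x_i$. For any other quadratic $y$, it omits the variable of a common neighbor. In other degrees it contains no variables.

{\it Suppose $u'=1$.} The cubic part of $D$ has the form $\sigma(\sum a_ix_i^2+\sum_{i<j}c_{ij}x_ix_j)$ and is supported in $S$. Hence $a_i=-c_{ij}=a_j$ on edges, and $c_{jl}+c_{lk}+c_{jk}=0$ on wedges. By (G2), the quadratic factor is a multiple of $\sigma^2-3e$. Thus
$$ D=a(P-1)+(\sigma-1)\Big(c+\sum b_kx_k\Big). $$
The coefficients of $x_k^2$, $x_k$ and $1$ in $D$ are $b_k$, $c-b_k$ and $-a-c$. If $\deg u\ne1$, then every square and some variable are absent. So $b_k=c=0$, and the constant term forces $u\in S$. If $u=x_i$, then $b_k=0$ for $k\sim i$, $b_k=c$ for the other $k$, and $a=-c$. The solutions lie on a line, and the polynomial in (ii) is a nonzero solution.

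In all remaining cases $D=(\sigma-1)(c+\sum b_kx_k)$.

{\it Suppose $u=x_i$ and $u'=x_j$.} The constant term gives $c=0$. The linear terms give $b_k=0$ outside $\Gamma(i)\cup\Gamma(j)$. The squares give $b_k=0$ on $\Gamma(i)\cap\Gamma(j)$. If $i\not\sim j$, then $x_kx_l$ is absent for adjacent $k\in A$ and $l\in B$, which gives (iv). If $i\sim j$, then $x_ix_k$ is absent for $k\in\Gamma(i)$, and $x_jx_l$ is absent for $l\in\Gamma(j)$. So $b_k=-b_i$ on $\Gamma(i)$ and $b_l=b_i$ on $\Gamma(j)$. This gives (iii), because
$$ \partial_jP-\partial_iP=3(\sigma-1)\Big(\sum_{k\in\Gamma(i)}x_k-\sum_{l\in\Gamma(j)}x_l\Big). \eqno(14) $$

{\it Suppose $u'=x_j$ and $\deg u\ge2$.} The quadratic part of $D$ is supported in $S_{x_j}$. The squares give $b_k=0$ on $\Gamma(j)$. Any other vertex $l$ has a neighbor $k\in\Gamma(j)$, and the absence of $x_kx_l$ gives $b_l=0$. Thus $D=c(\sigma-1)$. Both $1$ and $x_j$ must lie in $S_u$, so $u=x_ix_k$ with $i\sim k$. Then $x_i$ and $x_k$ must lie in $S_{x_j}$, and $i,j,k$ form a triangle. This case cannot occur.

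{\it Suppose $\deg u'\ge2$.} Then $D=c(\sigma-1)$. By the opening observation, $u$ and $u'$ are both quadratic. One of them is $x_jx_l$ with $j\sim l$; call the other $x_sx_t$. Every variable occurs in $D$, so $x_sx_tx_v\in S$ for all $v\in\Gamma(j)\cup\Gamma(l)$. By (G2) this union meets $\Gamma(s)$, which rules out $s=t$ and $s\sim t$. No common neighbor of $s$ and $t$ lies in the union. By (G2), each of $j$ and $l$ is then adjacent to exactly one of $s$ and $t$. By (G1) we have an induced path, after possibly exchanging $s$ and $t$.

The final assertion is the case $u=u'=1$.
\end{proof}

Let $\mathcal D$ be the real vector space of polynomial maps $V:\C^n\to\C^N$ for which $\delta=2\re\langle V,f\rangle$ vanishes on the sphere. Let $\mathcal D_0\subset\mathcal D$ be the tangent space at $f$ to its spherical equivalence class. Write $\delta=\sum\delta_{\gamma\alpha}z^\gamma\overline z^\alpha$. For $\alpha\in S$ and $\gamma\notin S$, the coefficient of $z^\gamma$ in the component $V_\alpha$ is $\delta_{\gamma\alpha}/\sqrt{P_\alpha}$. In particular, if $\delta=0$, then $V=Mf$ with $M$ skew-Hermitian, and so $V\in\mathcal D_0$.

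Decompose $\delta$ under the torus of diagonal unitary matrices. Each piece has the form $z^\mu\overline z^{\mu'}D(x)$, where $u=x^\mu$ and $u'=x^{\mu'}$ are coprime. Lemma 5.1 applies to this piece or to its conjugate. Thus $\mathcal D$ is finite-dimensional.

The pieces of type (i) come from the target vector fields $c-\langle\zeta,c\rangle\zeta$. Those of type (ii) come from the analogous source fields. Those of type (iii), and those of type (iv) that are multiples of (14), come from source rotations. Hence $\mathcal D=\mathcal D_0+\mathcal D_1$, where $\mathcal D_1$ consists of the $V$ for which $\delta$ has only pieces of types (iv) and (v).

\begin{lemma}
Let $V\in\mathcal D_1$. Suppose the torus average of $||V||^2$ agrees on the sphere with a polynomial in $x$ supported in $S$. Then $V\in\mathcal D_0$.
\end{lemma}

\begin{proof}
Write the average as $\sum\pi(x^\gamma)x^\gamma$. For $\gamma\notin S$ we have
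$$ \pi(x^\gamma)=\sum_{\alpha\in S}|\delta_{\gamma\alpha}|^2/P_\alpha. \eqno(15) $$
This number vanishes unless $x^\gamma$ is cubic or a product of two distinct variables.

By hypothesis, some polynomial $(\sigma-1)R$ has coefficient (15) at each monomial outside $S$. Then $R$ has degree at most two. The coefficients of $1$, $x_i$ and $x_i^2$ show in turn that $R=\sum_{i<j}c_{ij}x_ix_j$. Thus $\pi(x_l^2x_j)=c_{jl}$ on edges, and $\pi(x_jx_k)=-c_{jk}$ on non-edges. For each wedge $(j,l,k)$ we get
$$ \pi(x_jx_lx_k)+\pi(x_jx_k)-\pi(x_l^2x_j)-\pi(x_l^2x_k)=0. \eqno(16) $$
Given any weights $\omega$, let $\mathcal L$ be the weighted sum of the left sides of (16). By (15), $\mathcal L$ is a sum of contributions from the conjugate pairs of pieces of $\delta$. We compute these contributions.

{\it Type (v).} Consider $2\re(\epsilon z_jz_l\overline{z_s}\,\overline{z_t})(\sigma-1)$. It adds $|\epsilon|^2/3$ to $\pi(x_sx_t)$, and the same amount to $\pi(x_sx_tx_v)$ for each $v\in\Gamma(s)\cap\Gamma(t)$. For $v\in\Gamma(l)$, it adds $|\epsilon|^2/3$ to $\pi(x_jx_lx_v)$ if $v=t$ or $v\sim s$, and $|\epsilon|^2/6$ otherwise. The symmetric statement holds for $v\in\Gamma(j)$. In particular, $\pi(x_l^2x_j)$ and $\pi(x_j^2x_l)$ each receive $|\epsilon|^2/3$. The contribution to $\mathcal L$ is therefore $|\epsilon|^2/6$ times the number (12).

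{\it Type (iv).} Consider $2\re(z_i\overline{z_j}D)$. Each $k\in A$ adds $|b_k|^2/3$ to $\pi$ at each of the following monomials:
\begin{itemize}
\item $x_jx_k$ and $x_ix_k^2$;
\item $x_ix_kx_v$ for $v\in\Gamma(i)\cap\Gamma(j)$;
\item $x_ix_kx_v$ for $v\in\Gamma(k)\setminus\Gamma(j)$, including $v=i$.
\end{itemize}
Each pair of distinct $k,l\in A$ adds
$$ \frac{|b_k+b_l|^2}6=\frac{|b_k|^2+|b_l|^2}3-\frac{|b_k-b_l|^2}6 $$
to $\pi(x_ix_kx_l)$. The only other terms are obtained by exchanging $(i,A)$ with $(j,B)$.

Fix $k\in A$ and collect the multiples of $|b_k|^2/3$ in $\mathcal L$. Those from wedges centered at $i$ cancel. What remains is
$$ \sum_{v\in\Gamma(k)\cap B}\big(\omega(j,v,k)-\omega(i,k,v)\big). $$
Each edge $kv$ here occurs with the opposite sign in the coefficient of $|b_v|^2/3$, and $|b_v|=|b_k|$. These terms cancel as well. The contribution to $\mathcal L$ is thus
$$ -\frac16\sum_{\{k,l\}\subset A}\omega(k,i,l)|b_k-b_l|^2-\frac16\sum_{\{k,l\}\subset B}\omega(k,j,l)|b_k-b_l|^2. \eqno(17) $$

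First use the weights from (G3). All contributions are nonpositive and $\mathcal L=0$, so every $\epsilon$ vanishes. Next use $\omega=1$. By (17), in each piece of type (iv) the $b_k$ are constant on $A$ and on $B$. A vertex of $A$ has a common neighbor with $j$, and this neighbor lies in $B$ by (G1). Likewise, each vertex of $B$ has a neighbor in $A$. The two constants are therefore opposite, and the piece is a multiple of (14). Hence $V\in\mathcal D_0$.
\end{proof}

Maps near $f$ may have higher degree and poles near the sphere. The next proof deals with this possibility.

\begin{proposition}
If $G$ satisfies (G1)--(G3), then the spherical equivalence class of $f_G$ is open in $\Rat(n,N)$ for locally uniform convergence on $\B_n$.
\end{proposition}

\begin{proof}
Otherwise there are maps $f_\nu\to f=f_G$, none of them equivalent to $f$. Choose $\mathcal K\subset\mathcal D_1$ with $\mathcal D=\mathcal D_0\oplus\mathcal K$. Choose a real-linear projection $\Pi$ from holomorphic maps onto $\mathcal D_0$ that vanishes on $\mathcal K$ and depends on finitely many Taylor coefficients.

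The map $(\tau,\phi)\mapsto\Pi(\tau\circ f\circ\phi-f)$, defined on pairs of automorphisms, is a submersion onto $\mathcal D_0$ at the identity. The analogous maps with $\tau\circ f_\nu\circ\phi$ converge to it in $C^1$ near the identity. After composing $f_\nu$ with automorphisms tending to the identity, we may therefore assume $\Pi(f_\nu-f)=0$.

Write $f_\nu=p_\nu/q_\nu$ in lowest terms, with $q_\nu(0)=1$. Degrees and coefficients are bounded, so we may assume $(p_\nu,q_\nu)\to(qf,q)$. We claim that $q=1$.

Suppose $q$ is not constant. It vanishes identically on only finitely many of the hyperplanes $H_z=\{w:\langle z,w\rangle=1\}$. Since $n\ge2$ and $q(0)=1$, we can choose a zero $z$ of $q$ that has no zero coordinate and for which $q\not\equiv0$ on $H_z$. By the Hurwitz theorem there are zeros $z_\nu$ of $q_\nu$ tending to $z$. Because the fractions are in lowest terms, we can arrange that $p_\nu(z_\nu)\ne0$.

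Polarization gives $\langle p_\nu(w),p_\nu(z_\nu)\rangle=0$ for $w\in H_{z_\nu}$. Normalize $p_\nu(z_\nu)$ and pass to a limit. We obtain a unit vector $\eta$ with $\langle f(w),\eta\rangle=0$ on $H_z$. Setting $x_j=\overline{z_j}w_j$ gives a linear relation among the monomials of $S$ on $\sigma=1$. This contradicts Lemma 5.1 and proves the claim.

Let $t_\nu>0$ be the norm of the coefficient vector of $p_\nu-q_\nu f$. Then $t_\nu\to0$. Since $q_\nu\to1$, a subsequence of $V_\nu=(f_\nu-f)/t_\nu$ converges uniformly on the closed ball to a polynomial map $V\ne0$ with $\Pi V=0$. On the sphere,
$$ 2\re\langle V_\nu,f\rangle+t_\nu||V_\nu||^2=0. $$
Thus $V\in\mathcal D$, and hence $V\in\mathcal K$. The torus average of $\langle V_\nu,f\rangle$ is supported in $S$. The average of $||V_\nu||^2$ on the sphere therefore lies in the finite-dimensional span of $S$, and so does the average of $||V||^2$. Lemma 5.2 gives $V\in\mathcal D_0\cap\mathcal K=\{0\}$, a contradiction.
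\end{proof}

It remains to find graphs. We use the Albert graphs of random matrices, which Even-Zohar and Linial [EL] studied following work of Albert and Cherlin. To obtain (G3) we take matrices that are far from square.

Let $M$ be an $a\times b$ matrix with entries $\pm1$. Let $X$ consist of two vertices $\pm R$ for each row $R$, and let $Y$ consist of two vertices $\pm C$ for each column $C$. Join each vertex $v$ to $-v$. For signs $\xi$ and $\eta$, join $\xi R$ to $\eta C$ when $\xi\eta=M_{RC}$. Each vertex is then adjacent to exactly one member of each pair on the other side. Call $M$ {\it rich} if any three rows show each sign pattern in at least ten columns, and the same holds for the transpose.

\begin{lemma}
If $M$ is rich and $a\ge5b\ge15$, then its graph satisfies (G1)--(G3). Moreover $|\Gamma(i)\setminus\Gamma(j)|\ge10$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Richness forces $b\ge80$. A triangle would have two vertices on one side. These would be $\pm v$, which have no common neighbor. This proves (G1).

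A set as in (G2) that lies on one side has a common neighbor by richness. Otherwise some member $v$ is alone on its side, and $-v$ is a common neighbor. The last assertion of the lemma follows from richness if $i$ and $j$ lie in different pairs on the same side. In all other cases they have at most two common neighbors, while every degree exceeds $b$.

For (G3), give a wedge weight $1$ if at least one end lies in $X$, and weight $0$ otherwise. Take an induced path $s,j,l,t$. After reversing it if necessary, either $j\in X$ or both $j$ and $l$ lie in $Y$. In both cases every wedge $(j,l,v)$ has weight $1$. The second sum in (12) is then $|\Gamma(l)\setminus\Gamma(s)|-1\ge9$.

If $s,t\in Y$, the first sum in (12) is zero. If $s$ and $t$ lie on opposite sides, their common neighbors are $-s$ and $-t$, and the first term is at most $8$. Finally suppose $s,t\in X$. Then $l\in Y$, since otherwise $j$ would have two neighbors on its own side. The vertex $l$ has $a$ neighbors in $X$, at most one of them adjacent to $s$. So the second sum is at least $a-2$. The first term is at most $4b<a-2$. In each case (12) is negative.
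\end{proof}

\begin{theorem}
Let $n$ be even and sufficiently large. Put $b=\lfloor n/12\rfloor$, $a=n/2-b$, and
$$ N=\binom{n+2}3-a(b+1)^2-b(a+1)^2. $$
Then $h_r(n,N)\ge2^{n^2/30}$ for $1\le r\le\infty$.
\end{theorem}

\begin{proof}
Choose $M$ uniformly at random. Richness consists of $O(n^3)$ conditions, each of which fails with probability exponentially small in $n$. For large $n$, at least $2^{ab-1}$ matrices are therefore rich. Their graphs are distinct as labeled graphs, so they represent at least $2^{ab-1}/n!$ isomorphism types. Since $ab=5n^2/144+O(n)$, this number eventually exceeds $2^{n^2/30}$.

By (13), all the maps $f_G$ have the stated target dimension. By Lemma 5.3, Proposition 5.1 and Corollary 2.1, the spherical equivalence class of each is a $C^r$-homotopy class. It remains to recover the graph from this class.

Suppose $f_{G'}=\tau\circ f_G\circ\phi$. The origin is the only point at which the derivative of either map is zero. Hence $\phi$ and $\tau$ fix the origins and are unitary. Comparing terms of bidegree $(2,2)$ in the squared norms shows that $\phi$ carries one edge polynomial $e$ to the other.

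The stabilizer of $e$ in $U(n)$ contains the diagonal torus. Its complexified Lie algebra is thus spanned by diagonal matrices and root vectors. A root vector sends $e$ to $z_i\overline{z_j}(\partial_je-\partial_ie)$, which is nonzero because $\Gamma(i)\ne\Gamma(j)$. So the torus is the identity component of both stabilizers, and $\phi$ normalizes it. Therefore $\phi$ permutes the coordinates up to phases, and $G$ is isomorphic to $G'$.
\end{proof}

\section{the Faran maps in target dimension four}

By Corollary 2.1, the four maps
$$ (z,w,0),\qquad(z^2,zw,w),\qquad(z^2,\sqrt2zw,w^2),\qquad(z^3,\sqrt3zw,w^3) $$
lie in different $C^1$-homotopy classes in target dimension $3$. The first three are joined in target dimension $4$ in [DL, Example 3.1]. We reach the fourth by passing through maps that are not monomial.

\begin{theorem}
All four Faran maps are $C^\infty$-homotopic in target dimension $4$, through polynomial maps of degree at most three.
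\end{theorem}

\begin{proof}
For $0\le t\le1$ put $\alpha=\sqrt t$, $\beta=\sqrt{2t+1}$, $\gamma=\sqrt{t+2}$, and $\kappa=(2+2t)^{-1/2}$. Define
$$ F_t(u,v)=\Big(\sqrt{1-t}\,u,\ \ \kappa u(\alpha u^2+\beta\gamma v^2),\ \ \kappa v(\beta\gamma u^2+\alpha v^2),\ \ \kappa(\alpha\beta u^2-\gamma v^2)\Big). $$
With $x=|u|^2$ and $y=|v|^2$ we have
\begin{align*}
(2+2t)||F_t||^2={}&2(1-t^2)x+t(x^3+y^3)+(2t+1)(t+2)xy(x+y)\\
&+t(2t+1)x^2+(t+2)y^2+2\alpha\beta\gamma(x+y-1)\re(u^2\overline v^2).
\end{align*}
On the sphere, $x+y=1$, $x=x^2+xy$, and $x^3+y^3=x^2-xy+y^2$. The right side becomes $(2+2t)(x+y)^2$. Hence each $F_t$ is a proper map to $\B_4$.

In the unitary coordinates $z=(u+v)/\sqrt2$ and $w=(u-v)/\sqrt2$,
$$ F_1=\Big(0,\ \frac{z^3+w^3}{\sqrt2},\ \frac{z^3-w^3}{\sqrt2},\ \sqrt3\,zw\Big), $$
which is unitarily equivalent to Faran's cubic map. At the other end, $F_0=(u,uv^2,u^2v,-v^2)$.

With $c=\cos\theta$ and $s=\sin\theta$, the maps
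$$ \big(cu-suv,\ (su+cuv)u,\ (su+cuv)v,\ v^2\big) $$
are proper, by the tensor product construction of [DL, Section 5]. Up to unitary maps, they join $F_0$ at $\theta=0$ to $(u^2,\sqrt2uv,v^2,0)$ at $\theta=\pi/2$. The two families
$$ \big(u^2,\ \sqrt{2-t^2}\,uv,\ tv,\ \sqrt{1-t^2}\,v^2\big),\qquad\big(tu^2,\ tuv,\ v,\ \sqrt{1-t^2}\,u\big) $$
from [DL, Example 3.1] then lead to the Whitney map and to the linear embedding.
\end{proof}

\section{bibliography}

[AHJY] J. Andrews, X. Huang, S. Ji, and W. Yin, Mapping $\B^n$ into $\B^{3n-3}$, {\it Comm. Anal. Geom.} 24 (2016).

\medskip

[BBF] J. A. Ball, V. Bolotnikov, and Q. Fang, Transfer-function realization for multipliers of the Arveson space, {\it J. Math. Anal. Appl.} 333 (2007).

\medskip

[CS] J. A. Cima and T. J. Suffridge, Boundary behavior of rational proper maps, {\it Duke Math. J.} 60 (1990), 135--138.

\medskip

[D] J. P. D'Angelo, {\it Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, Boca Raton, 1992.

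\medskip

[DHX] J. P. D'Angelo, Z. Huo, and M. Xiao, Proper holomorphic maps from the unit disk to some unit ball, arXiv:1608.02885.

\medskip

[DL] J. P. D'Angelo and J. Lebl, Homotopy equivalence for proper holomorphic mappings, {\it Adv. Math.} 286 (2016). All definitions and statements cited here refer to the August 2014 text, arXiv:1408.1104.

\medskip

[DL1] J. P. D'Angelo and J. Lebl, On the complexity of proper holomorphic mappings between balls, {\it Complex Var. Elliptic Equ.} 54 (2009), 187--204.

\medskip

[DX] J. P. D'Angelo and M. Xiao, Symmetries in CR complexity theory, {\it Adv. Math.} 313 (2017), 590--627.

\medskip

[DLR] G. Della Sala, B. Lamel, and M. Reiter, Sufficient and necessary conditions for local rigidity of CR mappings and higher order infinitesimal deformations, arXiv:1906.02584.

\medskip

[EL] C. Even-Zohar and N. Linial, Triply existentially complete triangle-free graphs, arXiv:1306.5637.

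\medskip

[Fa] J. J. Faran, Maps from the two-ball to the three-ball, {\it Invent. Math.} 68 (1982), 441--475.

\medskip

[GWZ] E. Gevorgyan, H. Wang, and A. Zimmer, A rigidity result for proper holomorphic maps between balls, arXiv:2305.18590.

\medskip

[GH] D. Grundmeier and J. Halfpap, An application of Macaulay's estimate to sums of squares problems in several complex variables, {\it Proc. Amer. Math. Soc.} 143 (2015).

\medskip

[Ham] H. Hamada, Rational proper holomorphic maps from $\B^n$ into $\B^{2n}$, {\it Math. Ann.} 331 (2005).

\medskip

[Har] R. Hartshorne, Connectedness of the Hilbert scheme, {\it Publ. Math. IH\'ES} 29 (1966).

\medskip

[H1] X. Huang, On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, {\it J. Differential Geom.} 51 (1999), 13--33.

\medskip

[H2] X. Huang, On a semi-rigidity property for holomorphic maps, {\it Asian J. Math.} 7 (2003), 463--492.

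\medskip

[HJ] X. Huang and S. Ji, Mapping $\B^n$ into $\B^{2n-1}$, {\it Invent. Math.} 145 (2001), 219--250.

\medskip

[HJX] X. Huang, S. Ji, and D. Xu, A new gap phenomenon for proper holomorphic mappings from $B^n$ into $B^N$, {\it Math. Res. Lett.} 13 (2006), 515--529.

\medskip

[P] K. Pardue, Deformation classes of graded modules and maximal Betti numbers, {\it Illinois J. Math.} 40 (1996).

\medskip

[R] M. Reiter, The reflection map and infinitesimal deformations of sphere mappings, arXiv:1906.02587.

\medskip

[WYZ] Z. Wang, C. Yue, and X. Zhou, A proof of Ebenfelt's weak SOS conjecture, arXiv:2609.27665.

\end{document}
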